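\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{invariant}[theorem]{Invariant}

\renewcommand{\tilde}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\Explore}{\textsc{Explore}}
\newcommand{\Split}{\textsc{Split}}

\title{Dynamic Connectivity with Polylogarithmic\\ Worst-Case Update Time via Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meierhans and Probst Gutenberg showed that a Las-Vegas algorithm can maintain a maximal spanning forest of a dynamic graph with polylogarithmic expected worst-case update time, even against an adversary that sees its entire state. Their proof, like the later one by Meierhans, Probst Gutenberg and Yeh, combines a hierarchy of core graphs with expander decomposition and worst-case expander pruning.

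We give a short proof that needs none of these tools. In place of pruning, we start a few random walks at each deleted edge and mark the vertices they visit. In place of the hierarchy, we keep a log of edges and cut it into dyadic intervals of time. Beyond textbook data structures and elementary probability, the only result we use without proof is Pinsker's inequality.
\end{abstract}

\section{Introduction}

In the fully-dynamic connectivity problem, a graph undergoes edge insertions and deletions, and the task is to maintain a maximal spanning forest. The hard case is the deletion of a forest edge, after which one must find a replacement or establish that there is none. This can be done in polylogarithmic amortized time \cite{HK99,HLT01}. Worst-case bounds came much later. Kapron, King and Mountjoy \cite{KKM13} obtained polylogarithmic time with a Monte-Carlo algorithm against an oblivious adversary. Nanongkai, Saranurak and Wulff-Nilsen \cite{NSW17} obtained subpolynomial time with a Las-Vegas algorithm, later made deterministic in \cite{CGL20}.

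\paragraph{The Meierhans-Probst Gutenberg Algorithm.} The first Las-Vegas algorithm with polylogarithmic expected worst-case update time was given in \cite{MP25}. It has three substantial ingredients:
\begin{itemize}
\item \textbf{Worst-case expander pruning:} Deletions are handled by the algorithm of \cite{MPS25}, which maintains a sum of flow certificates over logarithmically many scales.
\item \textbf{Expander decomposition:} The expanders are found by the algorithm of \cite{SW19}, which rests on a cut-matching game and local flow computations.
\item \textbf{A hierarchy of core graphs:} Each level is a contracted and sparsified copy of the previous one. The hierarchy is analyzed with amortization, then de-amortized, and a further reduction makes the forest explicit.
\end{itemize}

\paragraph{The Meierhans-Probst Gutenberg-Yeh Algorithm.} The recent article \cite{MPY26} gives a new edge sparsifier, extends the result to minimum spanning trees and $2$-edge connectivity, and uses randomness only to compute expander decompositions. It retains all three ingredients above.

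\paragraph{Our Contribution.} We prove the main theorem of \cite{MP25} without any of them.

\begin{theorem}\label{thm:main}
There is a Las-Vegas algorithm that maintains a maximal spanning forest of a dynamic graph with polylogarithmic worst-case update time, both in expectation and with high probability. This holds against an adaptive adversary that sees the entire state of the algorithm, including all random bits drawn so far. The forest is maintained explicitly and changes by at most two edges per update.
\end{theorem}

We make no attempt to optimize the exponent of the logarithm, which is large. Since our algorithm tosses coins at each deletion, we do not recover the de-randomization reductions of \cite{MP25,MPY26}.

\subsection{Overview}

\paragraph{Sparsifiers that Only Grow.} As in \cite{MP25}, the basic object is a connectivity sparsifier for a graph undergoing deletions. It starts with a spanning forest and a small fraction of the other edges, and it \emph{releases} only polylogarithmically many further edges per deletion. The forest and the released edges must preserve connectivity at all times.

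\paragraph{Pruning by Random Walks.} Suppose first that short random walks mix in the original graph. At each deletion, we start some walks at the deleted edge, mark the vertices they visit, and release the edges at these vertices. Walks are reversible. So if a walk from $u$ is likely to hit a deleted edge, then one of our walks has almost surely hit $u$. An unmarked vertex therefore has a walk that is likely to avoid all deleted edges and still mix. Such walks let us keep all unmarked vertices in one tree, which also certifies correctness. Adaptivity does not help the adversary, because the walks are sampled afresh in a graph that never changes.

\paragraph{Finding Clusters that Mix.} In any graph of bounded degree, the walks from the two ends of a typical edge have almost the same distribution, since entropy cannot grow quickly for long. We hash these distributions and cut the few edges whose ends get different values. If nearly all vertices get the same value, then their walks mix. Otherwise, we recurse.

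\paragraph{A Log in Place of a Hierarchy.} Inserted and released edges are written to a log. For each dyadic interval of time, we build one sparsifier on the edges logged in that interval, in the background. If an edge could serve as a replacement but was last logged a while ago, then its sparsifier has since logged another replacement. Hence it suffices to search the very end of the log.

\paragraph{Origins of the Ideas.} From \cite{MP25} we take the growing sparsifier, the spanning tree per cluster that is repaired by sampling, and the trick of releasing extra edges so that a cluster can be retired in time. Dyadic rebuilding in the background goes back to \cite{OvL81}. Its use on non-tree edges together with a compressed forest is the contraction technique of Henzinger and King and of \cite{HLT01}, made worst-case in \cite{W17,NSW17}. Sampling and diffusion appear in the pruning procedure of \cite{W17}, and random walks underlie the decompositions of \cite{ST04,HHM24}. The entropy estimate is a known argument from probability theory \cite{EK10,BDKY15}. Our hash is a discrete version of the $\ell_1$ hash of \cite{DIIM04}, with weights as in \cite{AKO11}. To our knowledge, the marking rule, the use of these last two tools for clustering, and the argument via the log are new.

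\section{Preliminaries}

\paragraph{Dynamic Graphs.} The graph $G$ has $n$ vertices and never more than $M$ edges, where $M \geq n$ is a sufficiently large power of two fixed in advance. For simple graphs, $M = O(n^2)$ always works. An edge that is deleted and inserted again counts as a new edge. A \emph{maximal spanning forest} of a graph is an acyclic subgraph with the same connected components. We identify subgraphs with their edge sets.

\paragraph{Model.} We use a word RAM with fair coins. The notation $\tilde O(\cdot)$ hides factors polylogarithmic in $M$. An event holds \emph{w.h.p.}\ if it has probability at least $1-M^{-c}$, where the constant $c$ can be made as large as we like by increasing a constant $C$ in the algorithm. An \emph{adversary} chooses each update knowing the whole past, including all coins tossed so far. Unless stated otherwise, time bounds hold for every outcome of the coins.

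\paragraph{Euler Tours.} An Euler tour of a tree is a closed walk that traverses each edge twice. We store forests as Euler tour trees \cite{HK99,Tar97}. That is, each tour is a list kept in a balanced search tree, with one item per edge traversal and one item per vertex, placed at one of its visits. In $O(\log M)$ worst-case time, we can link two trees, cut an edge, find the tree and the position of an item, mark a vertex, and find an unmarked vertex in a given tree if there is one.

\paragraph{Random Walks.} Let $K$ be a loopless multigraph of maximum degree at most $3$, and let $X$ be a set of its vertices. In one step, the \emph{walk on $X$} traverses each incident edge of the induced graph $K[X]$ with probability $1/4$, and otherwise stays where it is. Its transition matrix $P_X$ is symmetric, so its columns sum to $1$. Its diagonal entries are at least $1/4$. We write $\pi_X$ for the uniform distribution on $X$.

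\paragraph{Entropy.} Let $H$ denote entropy in natural units, and let $p=\sum_j a_j p_j$ be a convex combination of distributions. Then
\begin{equation}\label{eq:pinsker}
H(p)-\sum_j a_j H(p_j) \;=\; \sum_j a_j\, \mathrm{KL}(p_j \,\|\, p) \;\geq\; \frac12\sum_j a_j \|p_j-p\|_1^2 ,
\end{equation}
where the equality follows from the definitions and the second step is Pinsker's inequality.

\section{Dynamic Maximal Spanning Forest via Random Walks}

We prove the following form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:tech}
Let $G$ start with $m$ edges. There is a data structure with initialization time $\tilde O(n+m)$ that explicitly maintains a maximal spanning forest $F$ of $G$, changing at most two edges per update. For every adversary and every $t$, the $t$-th update takes time $\tilde O(1)$ w.h.p., and time $\tilde O(M)$ always.
\end{theorem}

In particular, the $t$-th update takes expected time $\tilde O(1)+M^{-c}\cdot\tilde O(M)=\tilde O(1)$. Throughout, we let
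\[
\Lambda = 6(\log_2 M+1) \qquad\text{and}\qquad \eps = \frac{1}{20\Lambda}.
\]

\subsection{The Main Algorithm}\label{sec:main}

The algorithm runs many copies of the following sparsifier, which we construct in Sections~\ref{sec:cluster} and~\ref{sec:sparsifier}.

\begin{lemma}[Connectivity Sparsifier]\label{lem:sparsifier}
Let $K$ be a loopless multigraph with $N\leq 2M$ vertices and maximum degree at most $3$, and let $B$ be a maximal spanning forest of $K$. There is a data structure that computes a set $R$ of at most $5\eps N$ edges in time $\tilde O(N)$, and then processes edge deletions in time $\tilde O(1)$ each. Each deletion adds at most $\rho=\tilde O(1)$ edges to $R$ or reports failure, where $\rho$ depends only on $M$. With $D$ denoting the set of deleted edges:
\begin{enumerate}
\item Until a failure is reported, $(B\cup R)\setminus D$ and $K\setminus D$ have the same connected components.
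\item For every adversary, w.h.p.\ no failure is ever reported.
\end{enumerate}
\end{lemma}

We start from the empty graph and insert the initial edges one at a time. \emph{Time $t$} is the processing of the $t$-th update in this sequence, and $G_t,F_t$ are the graph and the forest at its end. We keep a queue of the edges of $G$, a \emph{log} of edges with time stamps, and a collection of \emph{layers}. An edge can be logged many times. At time $t$, we do the following.
\begin{enumerate}
\item \underline{Update:} An inserted edge is logged and put at the back of the queue. A deleted edge is removed from the queue and from $F$.
\item \underline{Refresh:} The edge at the front of the queue, if any, is logged and moved to the back.
\item \underline{Advance:} Every live layer does its work for time $t$, which may log further edges.
\item \underline{Reconnect:} We go through the edges logged at times $t-2$, $t-1$ and $t$. Each one that is still in $G$ and joins two trees of $F$ is added to $F$.
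\end{enumerate}
The next invariant is proved in Section~\ref{sec:analysis}.

\begin{invariant}\label{inv:main}
At each time $t$, at most $W = 4+2\Lambda(1+4\rho)$ log entries are written, and $F_t$ is a maximal spanning forest of $G_t$.
\end{invariant}

\paragraph{The Graph of a Layer.} There is a layer $(\ell,b)$ for every $\ell\in\{1,2,4,\dots,M\}$ and every positive multiple $b$ of $\ell$. It is \emph{live} at times $b+1,\dots,b+6\ell$, so at most $\Lambda$ layers are live at once. It is responsible for the set $A$ of edges of $G_b\setminus F_b$ that were logged at times $b-\ell+1,\dots,b$.

The graph $K$ of the layer is defined as follows. For each edge $f\in A$, create one node at each endpoint of $f$, and join the two nodes by a \emph{chord}, which stands for $f$. For each tree of $F_b$, sort the nodes in this tree by the position of their vertices in its Euler tour, breaking ties arbitrarily. Join consecutive nodes by a \emph{tour edge}, which stands for the possibly empty piece of the tour between them. Let $B$ be the set of tour edges.

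The graph $K$ has maximum degree at most $3$ and $N=2|A|\leq 2\min\{M,W\ell\}$ nodes. Since $F_b$ is maximal, both ends of each chord lie on the same path of $B$, so $B$ is a maximal spanning forest of $K$. Each edge of $K$ stands for a walk in $G_b$, and each edge of $G_b$ lies on at most two of these walks.

\paragraph{The Schedule of a Layer.} The layer runs Lemma~\ref{lem:sparsifier} on $K$ and $B$. To \emph{process} the deletion of an edge $e$ from $G$, it deletes from $K$ the remaining edges whose walks contain $e$, and logs the edges of $A$ whose chords enter $R$ as a result. Insertions are processed by doing nothing.
\begin{itemize}
\item \underline{Times $b+1,\dots,b+\ell$:} It builds $K$ and initializes the sparsifier, spreading the work evenly.
\item \underline{Times $b+\ell+1,\dots,b+2\ell$:} It processes the updates $b+1,\dots,b+2\ell$, two at a time. It also logs the edges whose chords are in the initial set $R$, at most $\lceil 5\eps N/\ell\rceil$ at a time.
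\item \underline{Times $b+2\ell+1,\dots,b+6\ell$:} It processes the current update.
\end{itemize}

\paragraph{Reading the Past.} A layer needs read access to $G_b$ and to the Euler tours of $F_b$. For this, each memory cell used by $G$ or $F$ keeps its past values in a search tree keyed by time \cite{DSST89}, which costs a factor $O(\log M)$. We never look back more than $7M$ updates, so older log entries and overwritten values are dropped as they expire. A layer can thus build $K$ in time $\tilde O(W\ell)$. Given $e\in F_b$, it finds the tour edges containing $e$ in time $\tilde O(1)$, by looking up the two positions of $e$ and using binary search among the sorted nodes.

\paragraph{Failures.} If a layer reports failure, we discard everything except the current $G$ and $F$. We then initialize the data structure anew on $G$, inserting the edges of $F$ first. No failure can occur while doing so, since there are no deletions.

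\subsection{Implementing the Clustering}\label{sec:cluster}

The sparsifier starts by partitioning $K$ into parts in which most walks mix.

\begin{lemma}[Clustering]\label{lem:cluster}
There is an integer $\tau=\tilde O(1)$, depending only on $M$, and an algorithm that, given $K$ as in Lemma~\ref{lem:sparsifier}, partitions its vertices into \emph{clusters} and \emph{marks} some of them in time $\tilde O(N)$, such that:
\begin{enumerate}
\item Always, at most $\eps N$ edges join different clusters, and each cluster $X$ induces a connected graph and has at most $\eps|X|$ marked vertices.
\item W.h.p., $\|P_X^\tau(u,\cdot)-\pi_X\|_1\leq 1/4$ for every cluster $X$ and every unmarked $u\in X$.
\end{enumerate}
\end{lemma}

\paragraph{The Clustering Procedure.} For a vertex set $X$, write $P=P_X$ and $p_u=P^\tau(u,\cdot)$. A \emph{random labeling} of $X$ is drawn as follows. Independently for each $w\in X$, draw a uniform $U_w\in\{1,\dots,2M\}$ and a uniform sign, and let $s(w)=\pm\lceil 32M/U_w\rceil$. Draw $\theta$ uniformly from the multiples of $4^{-\tau}$ in $[0,1)$. The label of $u$ is
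\[
\lambda(u)=\lfloor \langle p_u,s\rangle+\theta\rfloor .
\]
The values $\langle p_u,s\rangle$ are the entries of $P^\tau s$. They are multiples of $4^{-\tau}$ with $O(\tau+\log M)$ bits, so $\tau$ sparse matrix-vector products compute all labels exactly in time $\tilde O(|X|)$.

Let $\eta=\lceil C\ln M\rceil$. The procedure $\Split(X)$ draws $\eta$ independent labelings of $X$ and groups together the vertices that agree in all of them.
\begin{itemize}
\item \underline{If some group has at least $(1-\eps)|X|$ vertices:} Make $X$ a cluster and mark the vertices of $X$ outside this group.
\item \underline{Otherwise:} Cut all edges between different groups, and call $\Split$ on each connected component of the subgraph induced by each group.
\end{itemize}
An \emph{attempt} calls $\Split$ on each connected component of $K$. We make up to $\eta$ independent attempts and return the first one that cuts at most $\eps N$ edges. If there is none, we return the connected components of $K$, with no vertex marked.

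\paragraph{Analysis.} We show that neighbors have close distributions on average, and that labels reflect this distance.

\begin{claim}\label{clm:smooth}
The sum of $\|p_u-p_v\|_1$ over all edges $uv$ of $K[X]$ is at most $6|X|\sqrt{(\ln |X|)/\tau}$.
\end{claim}
\begin{proof}
Assume that $K[X]$ has no isolated vertices, as these contribute nothing. Let $p_u^i=P^i(u,\cdot)$. For $u\in X$, let $\Delta(u)$ be the maximum of $\|p_u-p_v\|_1$ over the neighbors of $u$, attained at $v$. Multiplying by $P$ does not increase $\ell_1$-norms, so $\|p_u^i-p_v^i\|_1\geq\Delta(u)$ for all $i\leq\tau$. Apply \eqref{eq:pinsker} to $p_u^{i+1}=\sum_w P(u,w)\,p_w^i$ and keep only the terms $w=u$ and $w=v$, whose weights are at least $1/4$. With the triangle inequality, this gives
\[
H(p_u^{i+1})-\sum_w P(u,w)H(p_w^i)\;\geq\;\frac18\Big(\|p_u^i-p_u^{i+1}\|_1^2+\|p_v^i-p_u^{i+1}\|_1^2\Big)\;\geq\;\frac{\Delta(u)^2}{16}.
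\]
Sum over $u\in X$ and $0\leq i<\tau$. As the columns of $P$ sum to $1$, the left side telescopes to $\sum_u H(p_u^\tau)\leq|X|\ln|X|$. By Cauchy-Schwarz, $\sum_u\Delta(u)\leq 4|X|\sqrt{(\ln|X|)/\tau}$. Each edge $uv$ contributes at most $(\Delta(u)+\Delta(v))/2$, and degrees are at most $3$.
\end{proof}

\begin{claim}\label{clm:hash}
Let $u,v\in X$ and $d=p_u-p_v$. Then $\Pr[\lambda(u)\neq\lambda(v)]\leq O(\log M)\cdot\|d\|_1$. If $\|d\|_1\geq 1/8$, then $\Pr[\lambda(u)\neq\lambda(v)]\geq 1/4$.
\end{claim}
\begin{proof}
Given $s$, the labels differ with probability $\min\{1,|\langle d,s\rangle|\}$. The upper bound follows from $\mathbb E|s(w)|=O(\log M)$.

For the lower bound, call $w$ \emph{heavy} if $U_w\leq 32M|d(w)|$, which implies $|d(w)s(w)|\geq1$. These events are independent and have probabilities at least $\min\{1,\,16|d(w)|-\frac1{2M}\}$. Since $\|d\|_1\geq1/8$ and $|X|\leq2M$, the probabilities sum to at least $1$. So some $w$ is heavy with probability at least $1-1/e>1/2$. Fix all the $U$'s, a heavy $w$, and all signs except that of $w$. The two possible values of $\langle d,s\rangle$ differ by at least $2$, so one of them has absolute value at least $1$.
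\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Each recursive call shrinks the set by a factor $1-\eps$, so the recursion has depth $O(\eps^{-1}\log M)$. Calls at the same depth work on disjoint sets. This gives the running time, and the first property holds by construction.

By Claims~\ref{clm:smooth} and~\ref{clm:hash}, a call on $X$ cuts $O(|X|\log^{2.5}M/\sqrt\tau)$ edges in expectation. An attempt therefore cuts $O(N\eps^{-1}\log^{3.5}M/\sqrt\tau)$ edges in expectation, which is at most $\eps N/2$ for a suitable $\tau=\Theta(\eps^{-4}\log^7M)$. By Markov's inequality, some attempt is returned with probability at least $1-2^{-\eta}$.

In any call, two vertices with $\|p_u-p_v\|_1\geq1/8$ share a group with probability at most $(3/4)^\eta$. By a union bound, w.h.p.\ this happens in no call. Now let $u$ be an unmarked vertex of a cluster $X$. Since $\pi_X$ is the average of the $p_v$, and all but $\eps|X|$ vertices $v$ are in the group of $u$, we get $\|p_u-\pi_X\|_1\leq1/8+2\eps\leq1/4$.
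\end{proof}

\subsection{Implementing the Connectivity Sparsifier}\label{sec:sparsifier}

We now prove Lemma~\ref{lem:sparsifier}. To \emph{release} a vertex means to add its incident edges to $R$. Let $k=\eta(\tau+1)$ and $q=3k(\tau+1)$.

\paragraph{Initialization.} We compute clusters and marks by Lemma~\ref{lem:cluster}. We let $T$ consist of one spanning tree per cluster, chosen to contain all edges of $B$ inside that cluster, and we store $T$ and the marks in Euler tour trees. We put the edges between clusters and the edges of $T\setminus B$ into $R$, and release all marked vertices.

\paragraph{The Deletion Procedure.} For a vertex $z$ in a cluster $X$, the procedure $\Explore(z)$ samples $k$ independent walks on $X$ of length $\tau$ from $z$. The walks move in the \emph{original} graph $K[X]$ and may use deleted edges. The procedure marks and releases every vertex they visit. It then goes through the edges they traverse, and adds to $T$ each one that is not in $D$ and joins two trees of $T$.

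When an edge $xy$ is deleted, we add it to $D$ and remove it from $T$ if present. If it lies inside a cluster $X$ that has not been \emph{retired}, we continue as follows.
\begin{enumerate}
\item \underline{Count down:} Release, without marking them, the next $4q$ vertices in a fixed list of $X$, or all that remain. If this reaches the end of the list, retire $X$ and stop.
\item \underline{Prune:} Call $\Explore(x)$.
\item \underline{Repair:} If $x$ and $y$ lie in different trees of $T$ that contain unmarked vertices $u$ and $v$, respectively, call $\Explore(u)$ and $\Explore(v)$. If $u$ and $v$ are then still in different trees, report failure.
\end{enumerate}

\paragraph{Analysis.} The first claim holds for every outcome of the coins.

\begin{claim}\label{clm:correct}
The size bounds, the time bounds and the first property of Lemma~\ref{lem:sparsifier} hold, with $\rho=15q$.
\end{claim}
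\begin{proof}
Initially, $|T|\leq|B|$ since $B$ is maximal, and $T$ contains all but at most $\eps N$ edges of $B$. So $|T\setminus B|\leq\eps N$, and $|R|\leq\eps N+\eps N+3\eps N$. A deletion marks at most $q$ vertices, releases at most $5q$ vertices, and performs $O(q)$ operations on $T$. This gives the size and time bounds.

We always have $T\subseteq(B\cup R)\setminus D$, because an edge added to $T$ has released endpoints. Moreover, the unmarked vertices of a cluster that is not retired lie in a single tree of $T$. Indeed, removing $xy$ can only spread them over the trees of $x$ and $y$, and then the repair step joins these trees or reports failure. Finally, an edge of $K$ outside $R$ joins two unmarked vertices of a cluster that is not retired. Its endpoints are therefore connected in $T$.
\end{proof}

It remains to bound the probability of failure. For $x,u$ in a cluster $X$, let $h(x,u)=\sum_{i=0}^{\tau}P_X^i(x,u)$ be the expected number of visits to $u$ by a walk from $x$. Note that $h(x,u)=h(u,x)$. The \emph{risk} $r(u)$ is the sum of $h(x,u)$ over the calls $\Explore(x)$ completed so far in prune steps in $X$.

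\begin{claim}\label{clm:risk}
W.h.p., after every prune step, every unmarked vertex $u$ has $r(u)\leq1/16$.
\end{claim}
\begin{proof}
A walk from $x$ visits $u$ at most $\tau+1$ times, so it visits $u$ with probability at least $h(x,u)/(\tau+1)$. Hence, whatever happened before, $\Explore(x)$ misses $u$ with probability at most $e^{-\eta h(x,u)}$.

Let $Y=e^{\eta r(u)}$ while $u$ is unmarked, and $Y=0$ afterwards. Initially $Y\leq1$. Condition on the past, including the adversary's choice of $x$. A prune step in the cluster of $u$ either multiplies $Y$ by $e^{\eta h(x,u)}$ or sets it to $0$, and by the bound above it does not increase $Y$ in expectation. No other step increases $Y$. Thus $\mathbb E[Y]\leq1$ after the prune step of any given deletion. By Markov's inequality, the probability that $u$ is then unmarked with $r(u)>1/16$ is at most $e^{-\eta/16}\leq M^{-C/16}$. A union bound over at most $2M$ vertices and $3M$ deletions completes the proof.
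\end{proof}

\begin{claim}\label{clm:fail}
W.h.p., no failure is reported.
\end{claim}
\begin{proof}
Consider a repair step in a cluster $X$ that selects $u$ and $v$. Suppose that the second property of Lemma~\ref{lem:cluster} holds, and that all unmarked vertices have risk at most $1/16$. Both conditions are determined before the walks of this step are sampled.

Let $j$ be the number of deletions inside $X$ so far, including this one. As $X$ is not retired, $4qj<|X|$. So at most $\eps|X|+qj\leq|X|/2$ vertices of $X$ are marked. The others lie in the trees of $u$ and $v$. By symmetry, assume that the tree of $v$ has at least $|X|/4$ vertices.

Since $u$ is unmarked, a walk from $u$ ends in this tree with probability at least $1/4-1/8$. Every deleted edge in $X$ has an endpoint $x$ that was explored in a prune step. So the walk uses a deleted edge with probability at most $\sum_x h(u,x)=r(u)\leq1/16$, where the sum is over the prune steps in $X$. Hence, with probability at least $1/16$, the walk reaches the tree of $v$ along undeleted edges, and then $\Explore(u)$ joins the two trees. All $k$ walks fail to do so with probability at most $(15/16)^k\leq M^{-C/16}$.

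The claim follows from Lemma~\ref{lem:cluster}, Claim~\ref{clm:risk}, and a union bound over the deletions.
\end{proof}

Claims~\ref{clm:correct} and~\ref{clm:fail} together prove Lemma~\ref{lem:sparsifier}.

\subsection{Analyzing the Main Algorithm}\label{sec:analysis}

\begin{proof}[Proof of Invariant~\ref{inv:main}]
We use induction on $t$, counted from the last initialization, and assume that no failure has been reported since. Every live layer has $b<t$, so its graph has the properties stated in Section~\ref{sec:main}.

\underline{The size of the log.} At time $t$, a layer processes at most two updates of $G$, and hence at most four deletions in $K$. Since $N\leq2W\ell$, it writes at most $10\eps W+1+4\rho$ entries. The update and refresh steps write at most two more. The total is at most
\[
2+\Lambda(10\eps W+1+4\rho)=2+W/2+\Lambda(1+4\rho)=W.
\]

\underline{Maximality.} By construction, $F_t$ is a forest in $G_t$. Call an edge of $G_t$ \emph{crossing} if it joins two trees of $F_t$, and suppose that there is one. Choose a crossing edge $f$ whose latest log entry is as recent as possible, say from time $s$. The reconnect step ensures $t-s\geq3$. The refresh step ensures $t-s\leq M$, because the queue has at most $M$ edges.

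Let $\ell$ be the power of two with $3\ell\leq t-s<6\ell$, and let $b$ be the multiple of $\ell$ with $b-\ell<s\leq b$. Then $2\ell<t-b<6\ell$. So layer $(\ell,b)$ is live, has processed all updates up to time $t$, and has logged every edge whose chord is in its set $R$.

Edges leave $F$ only when they are deleted from $G$, so $F_b\cap G_t\subseteq F_t$. In particular $f\in G_b\setminus F_b$, and hence $f\in A$. The chord of $f$ has not been deleted. By Lemma~\ref{lem:sparsifier}, its ends are joined by a path in $(B\cup R)\setminus D$. This path stands for a walk in $G_t$ between the endpoints of $f$, and that walk must contain a crossing edge $f'$. The undeleted tour edges stand for walks in $F_b\cap G_t\subseteq F_t$, so $f'$ comes from a chord in $R$. But then the layer logged $f'$ at a time after $b\geq s$, contradicting the choice of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
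\underline{The forest.} By Invariant~\ref{inv:main}, $F$ is a maximal spanning forest after every update. After a failure, the new forest contains the remaining edges of the old one, as these are inserted first. So an update never removes anything from $F$ except the deleted edge. An insertion increases the size of a maximal spanning forest by at most one, and a deletion does not increase it. Hence $F$ also gains at most one edge per update.

\underline{The running time.} A layer spreads $\tilde O(W\ell)$ work over its first $\ell$ updates, and spends time $\tilde O(W)$ on each later one. The other steps also take time $\tilde O(W)$. An update without a failure thus takes time $\tilde O(\Lambda W)=\tilde O(1)$. It follows that initialization takes time $\tilde O(n+m)$, and that an update with a failure takes time $\tilde O(M)$.

\underline{Failures.} The graph of a layer is determined before the layer tosses its first coin. From then on, the adversary and the rest of the algorithm together act as an adversary in Lemma~\ref{lem:sparsifier}. So, conditioned on everything before its creation, a layer w.h.p.\ never fails. A layer that is live during the adversary's $t$-th update was created during that update or the $6M$ before it, counting the initialization as update $0$. Each update creates $O(M\log M)$ layers, even if it includes an initialization. By a union bound over these $O(M^2\log M)$ layers, w.h.p.\ no failure occurs during the $t$-th update.
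\end{proof}

\end{document}
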